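\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\LARGE Rotation law and Schr\"odinger dynamics}\\[4pt]
{\LARGE of overlapping Ginzburg-Landau vortices}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For large $n$, solutions of the planar Gross-Pitaevski equation are constructed in which $n$ vortices form a regular polygon and rotate rigidly, up to an exponentially small error, for of order $n$ revolutions. The polygon may have any radius $R=\beta n$ with $\beta>0$, so that well-separated, overlapping and nearly coincident vortices are all included. The angular velocity is asymptotic to $n/\max(R,n)^2$. Thus the Kirchhoff-Onsager law holds down to the core radius of the $n$-fold vortex, and the rotation rate saturates there. The unstable manifold approximation, which Lange and Schroers computed numerically for two vortices, is evaluated in closed form in the same limit. It is correct at the saddle point, but at lower energies its frequency can be too small by a factor greater than two.
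\end{abstract}

\centerline{AMS classification scheme numbers: 35Q55, 35Q56, 37K05}

\section{Ginzburg-Landau vortex polygons and their dynamics}

Vortices of equal sign circle around each other, in a superfluid as in an ordinary fluid. If they are treated as points, the rate at which they do so grows without bound as they approach. A superfluid vortex, however, has a core of finite size, and the fluid around it is compressible. Once the cores overlap, the flow speed is comparable to the speed of sound and there is no evident reason for the point vortex description to apply.

We consider a field $\psi:\RR\times\RR^2\to\CC$ with the Ginzburg-Landau energy
\begin{equation}
E[\psi]=\int \tfrac12|\nabla\psi|^2+\tfrac14(|\psi|^2-1)^2\,d^2x ,
\end{equation}
evolving according to the Gross-Pitaevski equation
\begin{equation}\label{GP}
i\partial_t\psi=-\Delta\psi+(|\psi|^2-1)\psi .
\end{equation}
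For each $n\ge1$ there is a unique static solution $\psi_n=f(r)e^{in\theta}$ with $f$ increasing from $0$ to $1$, and $f$ vanishes like $r^n$ at the origin \cite{HH}. It describes $n$ coincident vortices, and for $n\geq2$ it is a saddle point of the energy \cite{OS1}. Since $E[\psi_n]$ is infinite, we use the difference $V=E[\psi]-E[\psi_n]$. For $n$ point vortices on a regular polygon of radius $R$, the Kirchhoff-Onsager law gives the angular velocity and energy
\begin{equation}\label{KO}
\omega_{\rm KO}=\frac{n-1}{R^2},\qquad V_{\rm KO}=-\pi n(n-1)\ln R+\text{const}.
\end{equation}

Neu \cite{Neu} obtained the Kirchhoff-Onsager law from (\ref{GP}) in the limit where the ratio $\varepsilon$ of the core size to the size of the configuration tends to zero. Proofs were given in \cite{CJ,LX} and, for non-zero degree in the plane, in \cite{BJS}. Ovchinnikov and Sigal \cite{OS2} computed radiative corrections, and del Pino, Juneman and Musso \cite{PJM} have constructed solutions which exhibit the first correction rigorously. Jerrard and Spirn \cite{JS} allowed $n$ to grow slowly as $\varepsilon\to0$, and Serfaty \cite{Se} derived the incompressible Euler equation for $|\ln\varepsilon|\ll n\ll1/\varepsilon$. Rotating polygons with small cores were found variationally on the sphere and in the disc \cite{GS,Ve}. In all of this work the vortices are dilute. At the opposite extreme, the splitting modes of $\psi_n$ and their coupling to sound have been studied by numerical and WKB methods \cite{AS,TKK,Pa}, which indicate that $\psi_n$ is unstable but long-lived.

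Lange and Schroers \cite{LS} proposed a way of bridging the two regimes. Following Manton \cite{Ma}, they restricted the dynamics to the unstable manifold of $\psi_2$ for the gradient flow of $E$, which they computed numerically. In their model the pair rotates rigidly at every separation. Its frequency follows (\ref{KO}) at large distances and stays finite as the vortices merge. They left open whether the truncation can be justified, whether any small parameter governs the intermediate regime, and what happens for $n>2$.

Here we show that for vortex polygons the full equation (\ref{GP}) can be treated at every separation, with $1/n$ as the small parameter. We take $R=\beta n$ with $\beta>0$ fixed but arbitrary. Neighbouring vortices are then a distance of about $2\pi\beta$ apart, and $n$ is of order $1/\varepsilon$. We prove (Theorem \ref{main}) that there are solutions with exactly $n$ vortices on such a polygon which rotate rigidly, with an exponentially small error, for of order $n$ revolutions. Their angular velocity is
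\begin{equation}\label{law}
\omega\sim\frac{n}{\max(R,n)^2}\sim\frac1n\exp\Big(\frac{2V}{\pi n^2}\Big).
\end{equation}
This establishes the qualitative picture of \cite{LS} without truncation and replaces the numerical curves by a formula. We also compute the prediction of the truncated dynamics for large $n$ (Theorem \ref{trunc}) and find that it differs from (\ref{law}) at leading order. Both theorems require $n$ to be large; they make no claim about $n=2$.

\section{The Gross-Pitaevski equation in a rotating frame}

Throughout, $n$ is sufficiently large, $c$ and $C$ are positive constants independent of $n$, and $a\cdot b=\re(\bar ab)$ for complex numbers. Integrals $\int$ are with respect to area, and integrals $\oint$ are over circles with respect to arc length. A field is called \emph{symmetric} if it has period $2\pi/n$ in $\theta$. All fields below are symmetric, and all the flows we use preserve this property.

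The rotations which fix $\psi_n$ are
\begin{equation}
(\Rot_\chi\psi)(r,\theta)=e^{in\chi}\psi(r,\theta-\chi),\qquad
\Rot_\chi=e^{-i\chi\Lambda},\qquad \Lambda=-i\partial_\theta-n .
\end{equation}
For $\psi=\psi_n+z$, equation (\ref{GP}) reads $i\partial_tz=Lz+N(z)$, where
\begin{equation}
Lz=-\Delta z+(f^2-1)z+2(\psi_n\cdot z)\psi_n,\qquad
N(z)=|z|^2\psi_n+2(\psi_n\cdot z)z+|z|^2z .
\end{equation}
Since $|\psi_n|\le1$, elliptic estimates bound every derivative of $\psi_n$ uniformly in $n$. Smooth compactly supported data $z(0)$ give a solution which lies in every $H^k$ for as long as it stays bounded; in fact it is global \cite{BS}. The conserved energy and the charge associated with $\Rot_\chi$ are
\begin{equation}\label{VK}
V=\int\tfrac12|\nabla z|^2-\tfrac12(1-f^2)|z|^2+\tfrac14(|\psi|^2-f^2)^2,
\qquad K=\int z\cdot\Lambda z .
\end{equation}

A rigidly rotating solution would be a critical point of $V-\frac12\omega K$. That functional is unbounded below, so we let the frame rotate rigidly only near the polygon, and with the fluid further out. Fix a smooth non-decreasing function $\kappa$ with $\kappa(s)=s^2$ for $0\le s\le4/3$ and $\kappa(s)=2$ for $s\ge2$. For $R=\beta n$ with $\beta\ge1$, define
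\begin{equation}\label{F}
\Omega(r)=\frac{n}{r^2}\,\kappa\Big(\frac rR\Big),\qquad
F[\psi]=V-\frac12\int\Omega\, z\cdot\Lambda z .
\end{equation}
From now on $\kappa$ stands for $\kappa(r/R)$. We have $\Omega=n/R^2$ for $r\le R_*:=4R/3$, while $r\Omega\le C$ and $\Omega+r|\Omega'|\le C/n$ everywhere. The gradient of $F$ is
\begin{equation}
D(\psi)=-\Delta\psi+(|\psi|^2-1)\psi-\Omega\Lambda\psi .
\end{equation}

The functional $F$ fails to be conserved only because of the shear of the frame. Write $\psi=\psi_nw$ and
\begin{equation}
G(s)=\int_{r>s}|\nabla w|^2+(1-|w|^2)^2 .
\end{equation}
Insert (\ref{GP}) into $\dot F=-\int\Omega\,\Lambda\psi\cdot\partial_t\psi$, integrate by parts and drop total $\theta$-derivatives. This gives
\begin{equation}\label{flux}
\frac{dF}{dt}=-\int\Omega'\,\partial_r\psi\cdot i\Lambda\psi
=-\int\Omega' f^2\,\partial_rw\cdot\partial_\theta w,
\qquad\text{so}\qquad \Big|\frac{dF}{dt}\Big|\le\frac Cn\,G(R_*).
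\end{equation}

To compare $F$ with $G$ we divide by $\psi_n$, as in \cite{LM,GPS}. The equation for $f$ implies
\[
|\nabla\psi|^2-|\nabla\psi_n|^2=f^2|\nabla w|^2+\frac{2nf^2}{r^2}\im(\bar w\partial_\theta w)
+f^2(1-f^2)(|w|^2-1)+\operatorname{div}\big((|w|^2-1)f\nabla f\big).
\]
Using this outside a circle of radius $s\le R_*$, we obtain
\begin{equation}\label{split}
F[\psi]=\int_{r<s}e_-+\int_{r>s}e_+-\frac{f'(s)}{2f(s)}\oint_{r=s}|\psi|^2+\text{const},
\end{equation}
where the constant does not depend on $\psi$ and, with $\rho_0=1-\beta^{-2}$,
\begin{align}
e_-&=\frac12|\nabla\psi|^2-\frac{\kappa n}{2r^2}\im(\bar\psi\partial_\theta\psi)+\frac14(|\psi|^2-\rho_0)^2,\\
e_+&=\frac{f^2}2|\nabla w|^2+\frac{(2-\kappa)nf^2}{2r^2}\im(\bar w\partial_\theta w)+\frac{f^4}4(1-|w|^2)^2 .
\end{align}
A symmetric function $w$ contains only the Fourier modes $e^{ijn\theta}$, so that
\begin{equation}\label{wirt}
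n\Big|\oint\im(\bar w\partial_\theta w)\Big|\le\oint|\partial_\theta w|^2 .
\end{equation}
Consequently
\begin{align}
\oint e_-&\ge\oint\frac12|\partial_r\psi|^2+\frac{1-\kappa}{2r^2}|\partial_\theta\psi|^2+\frac14(|\psi|^2-\rho_0)^2,\label{in}\\
\oint e_+&\ge\oint\frac{f^2}2|\partial_rw|^2+\frac{(\kappa-1)f^2}{2r^2}|\partial_\theta w|^2+\frac{f^4}4(1-|w|^2)^2 .\label{out}
\end{align}
Since $\kappa-1$ changes sign at $r=R$, the functional favours a constant field of density $\rho_0$ inside that circle and the field $\psi_n$ outside it. The vortices will lie between the two.

\section{The saddle point and its unstable mode at large $n$}

We need two properties of the profile $f$. As a function of $\ln r$, its second derivative is $(n^2-r^2+r^2f^2)f$, which is at least $(n^2-s^2)f$ for $r\le s$. Multiplying by the first derivative and integrating up to $r=s$ gives
\begin{equation}\label{core}
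\frac{sf'(s)}{f(s)}\ge\sqrt{n^2-s^2}\qquad\text{for } s<n .
\end{equation}
In particular $f$ is exponentially small in $n$ on $r\le yn$, for each $y<1$. Secondly,
\begin{equation}\label{TF}
f(r_n+\cdot)\to\sqrt{(1-y^{-2})_+}\qquad\text{if } r_n/n\to y>0,
\end{equation}
locally uniformly with all derivatives. Indeed, any limit $h$ is a bounded, non-negative, non-decreasing solution of $h''+(1-y^{-2}-h^2)h=0$ on the line. Its values at $\pm\infty$ are equilibria with the same first integral, so $h$ is constant. If $y>1$ it cannot be zero, because $f$ would then change sign by Sturm comparison. Thus the core of $\psi_n$ has radius $n$.

As in \cite{OS1,LS}, the mode which splits the vortex has the form $\xi=u(r)+v(r)e^{2in\theta}$ with $u,v$ real. We need it for two problems:
\begin{align}
L\xi&=-\nu\xi &&\text{on }\RR^2,\label{heatmode}\\
L\xi&=\frac\nu n\Lambda\xi &&\text{on } r<4n/3,\text{ with }\xi=0\text{ on the boundary}.\label{rotmode}
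\end{align}
With the upper sign for (\ref{heatmode}) and the lower sign for (\ref{rotmode}), they read
\begin{equation}\label{uv}
\begin{aligned}
-\Delta u+(2f^2-1+\nu)u+f^2v&=0,\\
-\Delta v+\Big(\frac{4n^2}{r^2}+2f^2-1\pm\nu\Big)v+f^2u&=0 .
\end{aligned}
\end{equation}
Let $j_0$ be the first zero of the Bessel function $J_0$. Put $B(y)=J_0(j_0y)$ for $y\le1$ and $B(y)=0$ for $y\geq1$, and let $\varpi=\min(1,e^{-(r-1.1n)/4})$.

\begin{lemma}\label{mode}
Each of (\ref{heatmode}) and (\ref{rotmode}) has a solution with $u(0)=1$ and $|\xi|\le C\varpi$ such that $\nu\to1$ as $n\to\infty$, and such that $\xi-B(r/n)\to0$ and $\nabla\xi\to0$ uniformly on $r\le1.3n$.
\end{lemma}

\noindent\emph{Proof.}
In both cases the quadratic form of (\ref{uv}) is positive for $\nu=1$. For $\nu=1/2$ it is negative when $v=0$ and $u$ is slowly varying and supported in $r<n/2$. Hence the bottom of the spectrum is zero for some $\nu\in[1/2,1]$. It is an eigenvalue, since on the plane the essential spectrum starts at $\nu$, and therefore $\nu<1$. Replacing $(u,v)$ by $(|u|,-|v|)$ does not increase the form, so by the strong maximum principle we may take $u>0\ge v$.

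The sum of the two equations is
\[
(-\Delta+3f^2-1+\nu)(u+v)=-\Big(\frac{4n^2}{r^2}-\nu\pm\nu\Big)v\ \ge0 ,
\]
where in the second problem we used $4n^2/r^2\ge9/4$. The operator $-\Delta+2f^2-1+\nu$ has the positive supersolution $u$ and is thus non-negative. Testing with the negative part of $u+v$ now shows that $u+v\geq0$. Hence $u$ is the ground state of a scalar problem,
\begin{equation}\label{scalar}
-\Delta u+gu=(1-\nu)u,\qquad f^2\le g:=2f^2+f^2v/u\le2f^2 .
\end{equation}

Let $\tilde u(x)$ be the multiple of $u(n|x|)$ with unit $L^2$ norm, extended by zero where necessary. Its potential $n^2g(n|x|)$ tends to $0$ locally uniformly in $|x|<1$, by (\ref{core}). By (\ref{TF}) it tends to $\infty$ uniformly on $|x|\geq y$, for each $y>1$. Test functions in the unit disc give $\limsup n^2(1-\nu)\le j_0^2$. So $\tilde u$ is bounded in $H^1$ and precompact in $L^2$. Each limit vanishes outside the unit disc and has Dirichlet integral at most $j_0^2$, and is therefore the normalised multiple of $B(|x|)$.

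The convergence is uniform. The inequality $-\Delta\tilde u\le C\tilde u$ bounds $\tilde u$, so $\Delta \tilde u$ is bounded near the origin, and elsewhere the $H^1$ bound gives equicontinuity and uniform decay of radial functions. With $u(0)=1$ we thus have $u-B(r/n)\to0$ and $f^2u\to0$ uniformly.

The coefficient of $v$ in the second equation of (\ref{uv}) is at least $1/4$, so $\sup|v|\le4\sup f^2u\to0$. The equation for $\xi$ then gives $\Delta\xi\to0$ uniformly, and the interior gradient estimate on large discs gives $\nabla\xi\to0$. Finally $g-1+\nu\ge1/9$ for $r\ge1.1n$, so comparison in (\ref{scalar}) yields $|\xi|\le2u\le C\varpi$. \hfill$\square$

\section{Truncated dynamics on the unstable manifold}

The gradient flow of the energy is
\begin{equation}\label{heat}
\partial_\tau\psi=\Delta\psi+(1-|\psi|^2)\psi .
\end{equation}
The solution $\xi$ of (\ref{heatmode}) is its fastest growing symmetric mode at $\psi_n$. It is the lowest mode of its Fourier block, and the other symmetric blocks contain only angular momenta of modulus at least $n$, on which $-\Delta+f^2-1\ge0$. Let $\psi(\tau)$ be the trajectory which leaves $\psi_n$ along $\xi$. The fields $\Rot_\chi\psi(\tau)$ form a surface, which for $n=2$ is the manifold of \cite{LS}. As shown there, the Lagrangian of (\ref{GP}) restricts to $\frac12K\dot\chi-V$ up to a total derivative. The truncated motion is therefore a rotation with angular velocity
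\begin{equation}
\omega_{\rm tr}=2\,\frac{dV/d\tau}{dK/d\tau}.
\end{equation}

\begin{theorem}\label{trunc}
For large $n$ there is a unique bounded solution of (\ref{heat}) with $\psi=\psi_n+e^{\nu\tau}\xi+O(e^{2\nu\tau})$ in $L^\infty$ as $\tau\to-\infty$. Put $\rho(y)=e^{2\tau}B^2/(1+e^{2\tau}B^2)$. For each fixed $\tau$, as $n\to\infty$,
\begin{equation}\label{trlaw}
\frac V{n^2}\to\frac\pi2\int_0^1(\rho^2-2\rho)\,y\,dy,\qquad
n\,\omega_{\rm tr}\to\frac{\int_0^1\rho(1-\rho)^2\,y\,dy}{\int_0^1\rho(1-\rho)\,y\,dy}.
\end{equation}
This pair of limits tends to $(0,1)$ as $\tau\to-\infty$ and to $(-\pi/4,1/4)$ as $\tau\to\infty$.
\end{theorem}

\noindent\emph{Proof.}
Kato's inequality gives $|e^{-\tau L}z|\le e^\tau e^{\tau\Delta}|z|$. Also $e^{\tau\Delta}\varpi\le2e^{\tau/8}\varpi$, because $|\nabla\ln\varpi|\le1/4$. Since $2\nu\to2>9/8$, the equation
\[
z(\tau)=e^{\nu\tau}\xi-\int_{-\infty}^\tau e^{-(\tau-s)L}N(z(s))\,ds
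\]
is solved by contraction in the norm $\sup|z|/(e^{\nu\tau}\varpi)$ for $\tau\le\tau_0$, with $\tau_0$ independent of $n$. The solution obeys $|z-e^{\nu\tau}\xi|\le Ce^{2\nu\tau}\varpi$. By the maximum principle it extends to all $\tau$ and stays uniformly bounded.

The map $\psi\mapsto|\psi|^2\psi$ is monotone, so the difference $d$ of two solutions of (\ref{heat}) satisfies
\begin{equation}\label{kato}
\partial_\tau|d|\le\Delta|d|+|d| .
\end{equation}
Hence two bounded solutions which differ by $o(e^\tau)$ as $\tau\to-\infty$ coincide, which proves uniqueness. It also follows that $|z|\le C\varpi$ for bounded $\tau$. Parabolic estimates give the same bound for $\nabla z$ and $\partial_\tau z$.

Now centre the solution at points with $r/n\to y$ and pass to a limit, locally with derivatives. If $y<1$, the limit solves (\ref{heat}) and equals $e^\tau B(y)+O(e^{2\tau})$. It must then be the spatially constant solution $\sqrt{\rho(y)}$. If $y>1$, the limits of $\psi$ and $\psi_n$ differ by $O(e^{2\tau})$, so $z\to0$. For $y<1$ we have $\Lambda z/n\to-\sqrt\rho$, since $\nabla z\to0$. Dominated convergence in (\ref{VK}) gives the limit of $V/n^2$, and likewise
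\begin{align*}
\frac1{n^2}\frac{dV}{d\tau}&=-\frac1{n^2}\int|\partial_\tau z|^2\to-2\pi\int_0^1\rho(1-\rho)^2\,y\,dy,\\
\frac1{n^3}\frac{dK}{d\tau}&=\frac2{n^3}\int\partial_\tau z\cdot\Lambda z\to-4\pi\int_0^1\rho(1-\rho)\,y\,dy .
\end{align*}
This proves (\ref{trlaw}). As $\tau\to-\infty$, $\rho\to0$ uniformly. As $\tau\to\infty$, $\rho\to1$ on $[0,1)$, and the integrals in the quotient concentrate at the simple zero $y=1$ of $B$. In the variable $q=e^\tau B$ the quotient tends to
\[
\int_0^\infty\frac{q^2\,dq}{(1+q^2)^3}\Big/\int_0^\infty\frac{q^2\,dq}{(1+q^2)^2}=\frac{\pi/16}{\pi/4}=\frac14 ,
\]
as claimed. \hfill$\square$

\section{Orbiting vortex polygons}

We now return to the full equation (\ref{GP}) and state the main result.

\begin{theorem}\label{main}
For every $\beta>0$ there is a $c>0$ with the following property. For all sufficiently large $n$ there are a frequency $\omega$ and a smooth symmetric field $\Psi$, equal to $\psi_n$ outside a compact set, such that the solution of (\ref{GP}) with $\psi(0)=\Psi$ satisfies
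\begin{equation}\label{rigid}
\|\psi(t)-\Rot_{\omega t}\Psi\|_{C^1(\RR^2)}\le e^{-cn}\,\|\Psi-\psi_n\|_{L^\infty}
\qquad\text{for }|t|\le cn^2 .
\end{equation}
At each of these times $\psi(t)$ has exactly $n$ zeros. They are non-degenerate, have degree $+1$, and form a regular polygon of radius $(\beta+o(1))n$. They lie within $e^{-cn}$ of the initial zeros rotated through the angle $\omega t$. As $n\to\infty$,
\begin{equation}\label{limits}
n\omega\to\frac1{\max(1,\beta)^2},\qquad \frac{V[\Psi]}{n^2}\to-\pi\ln\max(1,\beta).
\end{equation}
\end{theorem}

The case $\beta<1$ is treated in section \ref{s:core}, and the case $\beta>1$ in sections \ref{s:min}--\ref{s:end}. The case $\beta=1$ follows at the end. We fix a smooth cut-off $\zeta$ with $\zeta(s)=1$ for $s\le1.25$ and $\zeta(s)=0$ for $s\ge1.3$.

\subsection{Vortices inside a common core}\label{s:core}

We first show that symmetric solutions of $i\partial_tz=Lz$ satisfy
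\begin{equation}\label{lin}
\|z(t)\|_{H^3}\le C(1+|t|)\,e^{C|t|/n}\,\|z(0)\|_{H^3}.
\end{equation}
Take $R=n$ in (\ref{F}) and let $F_2$ be the part of $F$ which is quadratic in $z=\sum z_j(r)e^{ijn\theta}$. Then $F_2=\frac12\sum q_j+\int(\psi_n\cdot z)^2$, where
\[
q_j=\int|z_j'|^2+\Big(\frac{j^2n^2}{r^2}-(j-1)n\Omega-1+f^2\Big)|z_j|^2 .
\]
For $j\ne0$, the equation for $f$ turns this into
\[
q_j=\int f^2|(z_j/f)'|^2+(j-1)(j+1-\kappa)\frac{n^2}{r^2}|z_j|^2 .
\]
The factor $(j-1)(j+1-\kappa)$ is non-negative, and it is at least $(j-1)^2/2$ where $\kappa\ge1$. For $j=0$ we divide by $f$ only outside $s=1.2n$:
\[
q_0=\int_{r<s}\big(|z_0'|^2+f^2|z_0|^2\big)-\frac{f'(s)}{f(s)}\oint_{r=s}|z_0|^2
+\int_{r>s}\Big(f^2|(z_0/f)'|^2+(\kappa-1)\frac{n^2}{r^2}|z_0|^2\Big).
\]
By (\ref{TF}), $f\geq c$ on $[s-1,s]$ and $f'(s)\to0$. The first integral therefore dominates the boundary term, by the trace inequality. Altogether
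\[
F_2\ge c\int_{r>s}|\nabla(z/\psi_n)|^2+\int(\psi_n\cdot z)^2 .
\]

The identity in (\ref{flux}) holds for $F_2$ and the linear flow, with $w$ replaced by $z/\psi_n$. Hence $F_2(t)\le e^{C|t|/n}F_2(0)$. The equation also gives $|\frac d{dt}\|z\|_{L^2}|\le2\|\psi_n\cdot z\|_{L^2}\le2\sqrt{F_2}$, and $\|\nabla z\|_{L^2}^2\le C(F_2+\|z\|_{L^2}^2)$. This proves (\ref{lin}) with $H^1$ in place of $H^3$. Applying that bound to $\partial_tz=-iLz$ gives (\ref{lin}).

Let $\beta<1$, let $(\nu,\xi)$ be the solution of (\ref{rotmode}) from Lemma \ref{mode}, and set
\[
\hat\xi=\zeta(r/n)\xi,\qquad \omega=\nu/n,\qquad \epsilon=f(\beta n)/B(\beta),\qquad \Psi=\psi_n+\epsilon\hat\xi .
\]
By (\ref{core}), $\epsilon\le e^{-cn}$. Lemma \ref{mode} and elliptic estimates give $\|\hat\xi\|_{H^3}\le Cn$ and $\|L\hat\xi-\omega\Lambda\hat\xi\|_{H^3}\le e^{-cn}$. In particular (\ref{limits}) holds. The error $Z=\psi-\Rot_{\omega t}\Psi$ vanishes at $t=0$ and satisfies
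\[
i\partial_tZ=LZ+\epsilon\,\Rot_{\omega t}(L\hat\xi-\omega\Lambda\hat\xi)+N(\epsilon\Rot_{\omega t}\hat\xi+Z).
\]
While $\|Z\|_{H^3}\le\epsilon$, the last two terms have $H^3$ norm at most $\epsilon e^{-cn}+C\epsilon^2n^2$. By (\ref{lin}), Duhamel's formula and continuity, $\|Z\|_{H^3}\le\epsilon e^{-cn}$ for $|t|\le cn^2$, after decreasing $c$. Since $\Psi(0)=\epsilon$, this implies (\ref{rigid}).

To find the zeros, write $\Rot_{-\omega t}\psi(t)=\psi_n+\epsilon h$. Then $h=B(r/n)+o(1)$ and $\nabla h=o(1)$ uniformly. At a zero, $f(r)/f(\beta n)=|h|/B(\beta)$. Since $B$ is non-increasing, (\ref{core}) and the monotonicity of $f$ force $r=\beta n+o(1)$. On $|r-\beta n|\le1$ we use the complex coordinate $q=\ln(f(r)/f(\beta n))+in\theta$, whose inverse has bounded derivative by (\ref{core}). The zeros are the solutions of
\[
q=(2k+1)\pi i+\ln\big(h/B(\beta)\big),\qquad k\in\ZZ/n\ZZ .
\]
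The logarithm is $o(1)$ in $C^1$. By contraction there is exactly one zero for each $k$. It is non-degenerate, has degree $+1$, and depends on $h$ in a Lipschitz manner. This proves Theorem \ref{main} for $\beta<1$.

\subsection{Construction of the polygon outside the core}\label{s:min}

From now on $\beta>1$, $R=\beta n$ and $\omega=n/R^2$. Formula (\ref{split}), with the angular integration performed first, extends $F$ to the class $\mathcal Y$ of symmetric $H^1_{\rm loc}$ fields with $G(R)<\infty$. On $\mathcal Y$ the functional is invariant under constant phase changes.

Take $s=R_*$ in (\ref{split}). By (\ref{out}), the exterior integral controls $G(R_*)$. It is the sum of a non-negative quadratic form and a non-negative potential, so it is weakly lower semicontinuous. The interior and boundary terms together are coercive and weakly lower semicontinuous on $H^1$ of the disc. Thus $F$ attains its infimum $m$ over $\mathcal Y$ at some $\Phi$, and $D(\Phi)=0$. Since $\Omega r^2\le2n$,
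\[
\tfrac12\Delta|\Phi|^2\ge\big(|\Phi|^2-1+n\Omega-\tfrac14\Omega^2r^2\big)|\Phi|^2\ge(|\Phi|^2-1)|\Phi|^2 .
\]
So $(|\Phi|^2-1)_+$ is subharmonic and square integrable, and therefore $|\Phi|\le1$. The operator $\Omega\Lambda$ has coefficients which are uniformly bounded with all derivatives. Hence every derivative of $\Phi$ is bounded uniformly in $n$.

The next estimate applies to approximate minimisers as well. Its proof is of the type used by Toupin \cite{To} for Saint-Venant's principle.

\begin{lemma}\label{SV}
Let $\psi\in\mathcal Y$ be $C^1$, with $|\psi|+|\nabla\psi|\le M$ and $F[\psi]\le m+\delta$, where $0\le\delta\le1$. For $1<a\le4/3$,
\begin{equation}\label{SVout}
G(aR)\le C(\delta+e^{-cn}),
\end{equation}
with constants depending only on $a$, $M$ and an upper bound for $\beta$. For $0<a<1$, with constants depending on $a$, $M$ and $\beta$,
\begin{equation}\label{SVin}
\int_{r<aR}|\nabla\psi|^2+(|\psi|^2-\rho_0)^2\le C(\delta+e^{-cn}).
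\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Let $a>1$ and $s\in[\frac12(1+a)R,aR]$. For $r\ge s$, both $f$ and $\kappa-1$ are bounded below by a positive constant. By (\ref{wirt}) and (\ref{out}), $\int_{r>s}e_+$ is therefore comparable to $G(s)$.

On the circle $r=s$ the period $2\pi s/n$ of $w$ is bounded. By Poincar\'e's inequality, the mean value $w_0$ satisfies $\oint|w-w_0|^2\le-CG'(s)$. Moreover $\big|1-|w_0|\big|\le|w-w_0|+\big|1-|w|^2\big|$. So there is a constant $\alpha$ with $\oint|w-e^{i\alpha}|^2\le-CG'(s)$.

Replace $w$ by $e^{i\alpha}$ for $r\ge s+1$, and interpolate linearly in $r$ between $s$ and $s+1$. The new field lies in $\mathcal Y$ and has $\int_{r>s}e_+\le-CG'(s)$. The other terms in (\ref{split}) are unchanged. As the new value of $F$ is at least $m$,
\[
G(s)\le C\big(\delta-G'(s)\big).
\]
Since $|G'|\le Cn$, this first gives $G(s)\le Cn$. Integrating the inequality over the range of $s$, which has length at least $cn$, then gives (\ref{SVout}). For (\ref{SVin}) we argue in the same way with (\ref{in}) and $s\in[aR,\frac12(1+a)R]$, replacing $\psi$ on $r\leq s-1$ by a constant of modulus $\sqrt{\rho_0}$. \hfill$\square$

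Apply the lemma to $\Phi$ and interpolate with the bounds on its derivatives. On the annulus $1.25R\le r\le1.3R$, both $\nabla w$ and $1-|w|^2$ are then uniformly exponentially small. After a constant phase change of $\Phi$, so is $w-1$. We define
\begin{equation}
\Psi=\psi_n+\zeta(r/R)(\Phi-\psi_n).
\end{equation}
Every derivative of $\Psi$ is uniformly bounded, and (\ref{split}) with $s=1.25R$ gives
\begin{equation}\label{data}
F[\Psi]\le m+Ce^{-cn},\qquad \|\Psi-\psi_n\|_{H^3}\le Cn .
\end{equation}
The lemma also shows that, for every $\eta>0$,
\begin{equation}\label{bulk}
\begin{aligned}
&|\Psi|^2\to\rho_0,&&\nabla\Psi\to0&&\text{uniformly on } r\le(1-\eta)R,\\
&|\Psi/\psi_n|\to1,&&\nabla(\Psi/\psi_n)\to0&&\text{uniformly on } r\ge(1+\eta)R .
\end{aligned}
\end{equation}

\subsection{Time evolution}\label{s:time}

We do not need to know that $\Phi$ is unique or non-degenerate. An approximate minimiser of $F$ is an approximate critical point, and this determines its time derivative.

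Let $\psi$ solve (\ref{GP}) with $\psi(0)=\Psi$. Put $Z=\psi-\Rot_{\omega t}\Psi$ and $\delta(t)=F[\psi(t)]-m$. Consider a time interval around $0$, contained in $|t|\le c_0n^2$, on which
\begin{equation}\label{boot}
\delta\le1,\qquad\|Z\|_{H^{5/2}}\le1,\qquad\|Z\|_{H^3}\le n^4 .
\end{equation}
There $\psi$ and $\nabla\psi$ are uniformly bounded. By (\ref{flux}) and (\ref{SVout}), $|\dot\delta|\le Cn^{-1}(\delta+e^{-cn})$. For small $c_0$, Gronwall's inequality and (\ref{data}) give
\begin{equation}\label{delta}
\delta(t)\le Ce^{-cn/2}.
\end{equation}
If $h$ is symmetric with $\|h\|_{H^1}=1$, and $|\lambda|\le1$, then
\[
m\le F[\psi+\lambda h]\le m+\delta+\lambda\int D(\psi)\cdot h+C\lambda^2 .
\]
As $D(\psi)$ is itself symmetric, optimising in $\lambda$ gives $\|D(\psi)\|_{H^{-1}}\le C\sqrt\delta$.

The field $\Lambda\Psi$ is supported where $\Omega=\omega$. Therefore
\[
i\partial_tZ=\Omega\Lambda Z+D(\psi),\qquad Z(0)=0 .
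\]
The group $e^{-it\Omega\Lambda}$ maps $h$ to $e^{in\Omega t}h(r,\theta-\Omega t)$. It is unitary on $L^2$ and has norm at most $C(1+|t|)$ on $H^1$, hence also on $H^{-1}$. So $\|Z\|_{H^{-1}}\le Cn^4e^{-cn/4}$, and
\begin{equation}\label{small}
\|Z\|_{H^{5/2}}\le\|Z\|_{H^{-1}}^{1/8}\|Z\|_{H^3}^{7/8}\le Cn^4e^{-cn/32}.
\end{equation}

It remains to improve the third bound in (\ref{boot}). We use a modified energy of the kind employed in \cite{PTV},
\[
Q=\int|\nabla\partial_t\psi|^2+(|\psi|^2-1)|\partial_t\psi|^2+2(\psi\cdot\partial_t\psi)^2,
\qquad \frac{dQ}{dt}=6\int(\psi\cdot\partial_t\psi)|\partial_t\psi|^2 .
\]
The second formula holds because $\partial_t\psi$ solves the linearisation of (\ref{GP}) at $\psi$, so that only the time derivatives of the coefficients contribute. We have $\|\psi-\psi_n\|_{H^{5/2}}\le Cn$ and $H^{1/2}\subset L^3$, so the equation gives $\|\partial_t\psi\|_{L^2}+\|\partial_t\psi\|_{L^3}\le Cn$. Since $Q(0)\le Cn^2$, we obtain $Q\le Cn^5$ and $\|\partial_t\psi\|_{H^1}\le Cn^{5/2}$. Using the equation once more, $\|Z\|_{H^3}\le Cn^{5/2}$.

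All three bounds in (\ref{boot}) are thus strict for large $n$. By continuity they hold for all $|t|\le c_0n^2$, and so does (\ref{small}). This proves (\ref{rigid}), because $H^{5/2}\subset C^1$ and $|\Psi(0)|^2\to\rho_0>0$. Note that $c_0$ and the constants in (\ref{small}) depend only on an upper bound for $\beta$.

\subsection{Counting the vortices}\label{s:count}

By (\ref{bulk}), $\Psi$ can be small only near $r=R$, where it equals $\Phi$. Suppose that $\Phi\to0$ at a sequence of points with radii $r_n$, so that $r_n/R\to1$. Use the coordinates $X=r-r_n$ and $Y=R\theta$ on the cylinder $\RR\times(\RR/2\pi\beta\ZZ)$. Along a subsequence $\Phi$ converges, locally with derivatives, to a field $\varphi$ which has a zero. By (\ref{TF}), both $e_-$ and $e_+$ converge to
\begin{equation}
e=\frac12|\nabla\varphi|^2-\frac1{2\beta}\im(\bar\varphi\,\partial_Y\varphi)+\frac14(|\varphi|^2-\rho_0)^2 .
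\end{equation}
The limit $\varphi$ minimises $\int e$ under compactly supported perturbations.

As in (\ref{in}), the integral of $e$ over each circle $X=\text{const}$ is non-negative. Fields of zero energy are independent of $X$, contain only the modes $1$ and $e^{iY/\beta}$, and have modulus $\sqrt{\rho_0}$. Up to a constant phase they are $\sqrt{\rho_0}$, which we call type 0, and $\sqrt{\rho_0}\,e^{iY/\beta}$, which we call type 1.

\begin{lemma}\label{row}
The field $\varphi$ has exactly one zero. It is non-degenerate and has degree $+1$.
\end{lemma}

\noindent\emph{Proof.}
\emph{Step 1: the ends.}
Comparison with a constant on long intervals shows that $\int e<\infty$. So all limit points of the translates of $\varphi$, as $X\to\pm\infty$, have zero energy. At each end the set of limit points is connected and hence of a single type. If the two types were equal, comparison with a field of that type with slowly varying phase would give $\int e=0$, and $\varphi$ would have no zero. So the types differ, and $\int e>0$.

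Put $U=e^{-iY/2\beta}\varphi$, which changes sign once around the cylinder. Then
\[
e=\frac12|\nabla U|^2-\frac{|U|^2}{8\beta^2}+\frac14(|U|^2-\rho_0)^2 .
\]
We shall repeatedly use the following rigidity property.
\begin{itemize}
\item[(R)] Let $\tilde U\in H^1_{\rm loc}$ be antiperiodic, with $|\tilde U|=|U|$ and $|\nabla\tilde U|=|\nabla U|$. If $\tilde U=U$ near $X=-\infty$ and $\tilde U/U$ is constant near $X=+\infty$, then $\tilde U=U$.
\end{itemize}
Indeed, the constant phase can be undone over a long interval at arbitrarily small cost. So $\tilde U$ also minimises under compactly supported perturbations. Both fields are then real analytic, and they agree on an open set.

\emph{Step 2: nodal curves.}
Let $\Gamma_\alpha$ be the zero set of $g_\alpha=\im(e^{-i\alpha}U)$ on the cylinder. Near each end the phase of $U$ is strictly monotone in $Y$ and changes by $\pm\pi$ per period, so $\Gamma_\alpha$ is a single curve there. The function $g_\alpha$ solves a linear equation $\Delta g+qg=0$ with smooth real $q$. Where such a function vanishes to order $d$, its leading Taylor term is harmonic and its zero set consists of $2d$ branches meeting at equal angles \cite{Ch}.

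The complement of $\Gamma_\alpha$ has no bounded component. Otherwise we could reverse the sign of $g_\alpha$ on that component, contradicting (R). This reflection argument is due to Bauman, Carlson and Phillips \cite{BCP}.

Add the two ends to the cylinder to form a sphere. Then $\Gamma_\alpha$ is a graph whose only vertices of odd valence are the ends, so it contains a path joining them. Any other connected component would contain a cycle with both ends on the same side, and would enclose a bounded region. Hence $\Gamma_\alpha$ is connected. It has at most two faces, since every face touches an end and each end touches only one face. Euler's formula leaves two possibilities. Either $\Gamma_\alpha$ is a simple curve from end to end, or it has one crossing with four branches. In the second case two branches lead to the ends, and the other two form a loop which separates the ends.

\emph{Step 3: almost every nodal curve is simple.}
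The zero set $\mathcal Z$ of $U$ is compact and lies in every $\Gamma_\alpha$. If it were infinite, $U$ would vanish on a whole edge of $\Gamma_0$ by analyticity, and that edge could only be the loop. Multiplying $U$ by $i$ on the side of the loop containing $X=+\infty$ would contradict (R). So $\mathcal Z$ is finite.

Suppose that $\nabla U=0$ at a point of $\mathcal Z$. Then every $\Gamma_\alpha$ has its only crossing there, and the quadratic part of $g_\alpha$ is a non-zero harmonic polynomial depending linearly on $(\cos\alpha,\sin\alpha)$. As $\alpha$ runs from $0$ to $\pi$, the four branches turn through a right angle. There are no other crossings, so the branch leading to $X=-\infty$ varies continuously. This is incompatible with $\Gamma_\pi=\Gamma_0$.

Each zero of $U$ is therefore a crossing for at most one $\alpha\in[0,\pi)$. Applying Sard's theorem to the phase $\vartheta=\arg U$ away from $\mathcal Z$, we conclude that $\Gamma_\alpha$ is a simple curve for all $\alpha$ in an open set of full measure.

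\emph{Step 4: there is only one zero.}
Fix $p\in\mathcal Z$, and orient both halves of each simple curve $\Gamma_\alpha$ away from $p$. The vector field $\nabla^\perp\vartheta$ is tangent to these curves. Define $\sigma=\pm1$ almost everywhere by requiring that $\sigma\nabla^\perp\vartheta$ follow the orientation. If $h$ is a test function which is constant near each zero, the coarea formula gives
\[
\int\sigma\,\nabla^\perp\vartheta\cdot\nabla h=\int_0^\pi d\alpha\int_{\Gamma_\alpha}dh=-2\pi h(p).
\]
So $\sigma\nabla\vartheta$ is curl free away from $\mathcal Z$. Its circulation is $\pm2\pi$ around $p$ and zero around every other point of $\mathcal Z$.

Since $\partial_Y\vartheta$ has opposite signs at the two ends, $\sigma$ takes the same constant value near both. After an overall change of sign that value is $1$. All periods of $(\sigma-1)\,d\vartheta$ then lie in $2\pi\ZZ$, and we can define $\tilde U=U\exp\big(i\int(\sigma-1)\,d\vartheta\big)$, integrating from $X=-\infty$. This field has modulus $|U|$ and phase gradient $\sigma\nabla\vartheta$. By (R), $\sigma=1$ almost everywhere. Thus $U$ has degree $\pm1$ at $p$ and degree $0$ at all other zeros. Since $p$ was arbitrary, $\mathcal Z=\{p\}$.

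\emph{Step 5: the zero is non-degenerate.}
Otherwise some $\Gamma_\alpha$ has a loop through $p$. The current $\im(\bar U\nabla U)$ is divergence free. Its flux through the circles $X=\text{const}$ tends to zero at the ends, so its flux through the loop vanishes. But on the loop the current equals $\re(e^{-i\alpha}U)\nabla g_\alpha$, which is normal to the loop and vanishes only at $p$. This is a contradiction.

\emph{Step 6: the degree is $+1$.}
Otherwise $\varphi$ has type 1 at $X=-\infty$ and type 0 at $X=+\infty$. Choose $M_n\to\infty$ so slowly that $M_n^2=o(n)$ and that, on the circles $r=r_n\pm M_n$, the field $\Phi$ is within $o(1)$ in $C^1$ of a field of the corresponding type.

Suppose that $r_n\le R$, and take $s=r_n+M_n$ in (\ref{split}). Replacing $\Phi$ inside this circle by a constant, as in Lemma \ref{SV}, shows that $\int_{r<s}e_-\le o(n)$. On the other hand, an annulus of large fixed width around $r_n$ contributes at least $cn$, because it contains $n$ periods and $\int e>0$. By (\ref{in}), the other circles contribute negatively only where $R<r<s$, and there $\kappa-1\le CM_n/n$. Their total is at least $-CM_n^2$, which gives a contradiction. If $r_n\ge R$, the same argument applies to $e_+$ outside $s=r_n-M_n$, using (\ref{out}). \hfill$\square$

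The fields $\Rot_{-\omega t}\psi(t)$ are symmetric and exponentially close to $\Psi$ in $C^1$. By Lemma \ref{row} and compactness, their Jacobian determinant at every zero is bounded below by a positive constant. Their total degree is $n$, so they have exactly $n$ zeros. These form a regular polygon by symmetry, and its radius is $(1+o(1))R$ by (\ref{bulk}). The inverse function theorem places them within $C\|Z\|_{C^1}$ of the zeros of $\Psi$.

\subsection{The energy, and the end of the proof}\label{s:end}

For $\beta>1$ we have $n\omega=\beta^{-2}$ by construction. The energy densities of $\Psi$ and $\psi_n$ are uniformly bounded and agree for $r\ge R_*$. By (\ref{bulk}), their difference tends to zero where $y=r/n>\beta$, and the density of $\Psi$ tends to $\frac14\beta^{-4}$ where $y<\beta$. By (\ref{TF}), the density of $\psi_n$ tends to $\frac14$ for $y<1$ and to $\frac12y^{-2}-\frac14y^{-4}$ for $y>1$. Hence
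\begin{equation}\label{energy}
\frac{V[\Psi]}{n^2}\to\frac{\pi}{4\beta^2}-\frac\pi4-2\pi\int_1^\beta\Big(\frac1{2y^2}-\frac1{4y^4}\Big)y\,dy=-\pi\ln\beta .
\end{equation}
This proves Theorem \ref{main} for $\beta>1$.

By the last remark of section \ref{s:time}, one value of $c$ serves for all $\beta\in(1,2]$. Only the required size of $n$ depends on $\beta$. We may therefore apply the result with a sequence $\beta_n$ which decreases to $1$ sufficiently slowly. This gives the case $\beta=1$ and completes the proof. \hfill$\square$

\section{Discussion and outlook}

Theorem \ref{main} describes rotating vortex polygons in the Gross-Pitaevski equation from nearly coincident to well-separated vortices. For $R>n$, both the frequency and the energy agree to leading order with the point vortex expressions (\ref{KO}). This is not because compressibility is negligible: the density inside the polygon is $1-n^2/R^2$, which can be arbitrarily close to zero. Rather, the compressible corrections from the two sides of the polygon cancel in (\ref{energy}). For $R<n$ the zeros move inside an almost empty core, and the frequency is asymptotically independent of their position. The divergence of the point vortex law is thus removed by a cut-off in the separation, as Lange and Schroers found numerically for a pair, and for large $n$ the cut-off is sharp.

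The two theorems together give a test of the unstable manifold method. At the saddle point both yield $n\omega\to1$. As $V/n^2$ approaches $-\pi/4$, the truncated value in (\ref{trlaw}) approaches $1/4$, whereas the polygons of Theorem \ref{main} with the same energy have $n\omega\to e^{-1/2}$. The ratio is $4e^{-1/2}>2$. So the two-dimensional truncation does not reproduce the frequency of these polygons, even though they rotate rigidly to exponential accuracy.

The proofs show where the discrepancy comes from. In a rigid rotation the phase of the field inside the polygon advances at the rate $n\omega$, which by (\ref{GP}) requires the uniform density $1-n\omega$. Steepest descent instead fills the core from its centre, up to the density $1$. Theorem \ref{trunc} concerns only the surface swept out by the fastest mode. It does not exclude that a truncation including the slower unstable modes of $\psi_n$ performs better.

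Several questions remain. Our use of compactness gives no explicit value for the smallest admissible $n$, and the accuracy of the truncation for $n=2$ is still unknown. The symmetry is essential in (\ref{wirt}), and we make no claim of stability against perturbations which break it. Finally, the time scale $n^2$ comes from estimating the flux (\ref{flux}) by its absolute value. Since the non-radial part of the field is exponentially small outside the polygon, we expect the true lifetime to be exponentially long. Proving this would require showing that the emitted sound escapes, and would be a first step towards a rigorous account of the radiative fission described in \cite{LS,OS2}.

\begin{thebibliography}{99}
\bibitem{HH} Herv\'e R-M and Herv\'e M 1994 \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 11} 427--440
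\bibitem{OS1} Ovchinnikov Y N and Sigal I M 1997 Ginzburg-Landau equation I. Static vortices {\em CRM Proceedings and Lecture Notes} {\bf 12} 199--220
\bibitem{Neu} Neu J C 1990 Vortices in complex scalar fields {\em Physica} {\bf D 43} 385--406
\bibitem{CJ} Colliander J E and Jerrard R L 1998 Vortex dynamics for the Ginzburg-Landau-Schr\"odinger equation {\em Internat. Math. Res. Notices} no.~7, 333--358
\bibitem{LX} Lin F-H and Xin J X 1999 On the incompressible fluid limit and the vortex motion law of the nonlinear Schr\"odinger equation {\em Commun. Math. Phys.} {\bf 200} 249--274
\bibitem{BJS} Bethuel F, Jerrard R L and Smets D 2008 On the NLS dynamics for infinite energy vortex configurations on the plane {\em Rev. Mat. Iberoam.} {\bf 24} 671--702
\bibitem{OS2} Ovchinnikov Y N and Sigal I M 1998 Long-time behaviour of Ginzburg-Landau vortices {\em Nonlinearity} {\bf 11} 1295--1309
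\bibitem{PJM} del Pino M, Juneman R and Musso M 2025 Vortex dynamics for the Gross-Pitaevskii equation, arXiv:2507.18590
\bibitem{JS} Jerrard R L and Spirn D 2015 Hydrodynamic limit of the Gross-Pitaevskii equation {\em Comm. Partial Differential Equations} {\bf 40} 135--190
\bibitem{Se} Serfaty S 2017 Mean field limits of the Gross-Pitaevskii and parabolic Ginzburg-Landau equations {\em J. Amer. Math. Soc.} {\bf 30} 713--768
\bibitem{GS} Gelantalis M and Sternberg P 2012 Rotating $2N$-vortex solutions to the Gross-Pitaevskii equation on $S^2$ {\em J. Math. Phys.} {\bf 53} 083701
\bibitem{Ve} Venkatraman R 2017 Periodic orbits of Gross-Pitaevskii in the disc with vortices following point vortex flow {\em Calc. Var. Partial Differential Equations} {\bf 56} 64
\bibitem{AS} Aranson I and Steinberg V 1996 Stability of multicharged vortices in a model of superflow {\em Phys. Rev.} {\bf B 53} 75--78
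\bibitem{TKK} Takeuchi H, Kobayashi M and Kasamatsu K 2018 Is a doubly quantized vortex dynamically unstable in uniform superfluids? {\em J. Phys. Soc. Japan} {\bf 87} 023601
\bibitem{Pa} Patrick S et al 2021 Origin and evolution of the multiply-quantised vortex instability, arXiv:2111.02567
\bibitem{LS} Lange O and Schroers B J 2002 Unstable manifolds and Schr\"odinger dynamics of Ginzburg-Landau vortices, arXiv:nlin/0201047
\bibitem{Ma} Manton N S 1988 Unstable manifolds and soliton dynamics {\em Phys. Rev. Lett.} {\bf 60} 1916--1919
\bibitem{BS} Bethuel F and Smets D 2007 A remark on the Cauchy problem for the 2D Gross-Pitaevskii equation with nonzero degree at infinity {\em Differential Integral Equations} {\bf 20} 325--338
\bibitem{LM} Lassoued L and Mironescu P 1999 Ginzburg-Landau type energy with discontinuous constraint {\em J. Anal. Math.} {\bf 77} 1--26
\bibitem{GPS} Gravejat P, Pacherie E and Smets D 2022 On the stability of the Ginzburg-Landau vortex {\em Proc. London Math. Soc.} {\bf 125} 1015--1065
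\bibitem{To} Toupin R A 1965 Saint-Venant's principle {\em Arch. Rational Mech. Anal.} {\bf 18} 83--96
\bibitem{PTV} Planchon F, Tzvetkov N and Visciglia N 2017 On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds {\em Anal. PDE} {\bf 10} 1123--1147
\bibitem{Ch} Cheng S-Y 1976 Eigenfunctions and nodal sets {\em Comment. Math. Helv.} {\bf 51} 43--55
\bibitem{BCP} Bauman P, Carlson N N and Phillips D 1993 On the zeros of solutions to Ginzburg-Landau type systems {\em SIAM J. Math. Anal.} {\bf 24} 1283--1293
\end{thebibliography}
\end{document}
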